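\documentclass[twocolumn,amssymb,prb,floatfix]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bv}{{\bf v}}
\newcommand{\be}{{\bf e}}
\newcommand{\sD}{{\sf D}}
\newcommand{\dd}{{\rm d}}
\begin{document}
\title{The path-coalescence transition in two and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Damped particles driven by a smooth random force coalesce when their
Liapunov exponent is negative. For a force with a short correlation time
the exponent is known exactly in one dimension, but in higher dimensions
the phase diagram has rested on divergent series and simulations.
We derive an exact identity comparing the exponents of two different
random forces. With it we prove that in every dimension $d\ge2$ a
coalescing phase exists if and only if the degree of compressibility
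exceeds $d/4$, and that a single curve separates the phases. In
particular, incompressible forces never cause coalescence, whatever the
inertia. We obtain an exact critical point in two dimensions, and bounds
which fix the critical damping for three-dimensional potential forces
within a factor $1.7$. A separate, formal calculation gives the prefactor
of the exponentially small term which controls the two-dimensional phase
line.
\end{abstract}
\maketitle

Independent particles which feel the same random force field, and which
are sufficiently damped, can end up following a common trajectory. The
transition to this \lq path coalescence' was found by Deutsch
\cite{Deu85}. Wilkinson and Mehlig \cite{WM03} located it exactly in one
dimension, for a force with a short correlation time, by adapting
Halperin's method \cite{Hal65} to calculate the Liapunov exponent
$\lambda$. The paths coalesce when $\lambda<0$.

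Most applications involve two or three dimensions, where $\lambda$ depends
on the compressibility of the force as well as on the inertia of the
particles. For vanishing inertia the exponent is known \cite{LeJ85}. At
finite inertia the problem reduces to a Langevin equation, which has been
studied by divergent perturbation series and by simulation
\cite{MW04,Meh05,Dun05}. In two dimensions the series predicts the wrong
phase line \cite{MW04}, and a proposed closed formula \cite{Pit02} turned
out not to be exact \cite{Meh05,Hor05}. The Langevin description has been
justified rigorously \cite{GHW11}, but this leaves the sign of $\lambda$
open. Very recently, a related problem has been solved: the Schr\"odinger
equation with a Gaussian matrix potential \cite{FLD26}, for which Grabsch
\cite{Gra26} found all the Liapunov exponents in the unitary class. We
shall see that his solution corresponds to one particular compressibility,
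in odd dimensions. Except in one dimension, none of these cases has a
transition.

Here we treat every dimension, compressibility and inertia. First, we
derive an identity for the difference between two Liapunov exponents,
which shows that noise acting isotropically in a plane always raises
$\lambda$. Second, we continue the solution of \cite{Gra26} to all real
dimensions, and find an exact critical point in two dimensions. Third, and
this is our main result, we prove a necessary and sufficient condition for
a coalescing phase to exist, and show that the phase boundary is a single
curve. Fourth, we enclose the transition between explicit bounds. These
four results involve no expansion in the inertia. We then use matched
asymptotics to calculate a prefactor left undetermined in \cite{MW04}, and
end with some physical consequences.

In $d$ dimensions each particle obeys
\begin{equation}
\label{eq:motion}
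\dot{\bf r}={\bf p}/m\ ,\qquad
\dot{\bf p}={\bf f}({\bf r},t)-\gamma{\bf p}\ ,
\end{equation}
where $\gamma$ is the damping rate and ${\bf f}$ has zero mean and
homogeneous, isotropic statistics. As in \cite{WM03,MW04,Meh05} we work in
the limit where the gradients $F_{ij}=\partial f_i/\partial r_j$ along a
path are white noises, with
$\langle F_{11}(t)F_{11}(0)\rangle=2{\cal D}\delta(t)$ and
$\langle F_{21}(t)F_{21}(0)\rangle=2\Gamma{\cal D}\delta(t)$.
There are two dimensionless parameters \cite{MW04,Hor05},
\begin{equation}
\label{eq:par}
\epsilon^2=\frac{\cal D}{m^2\gamma^3}\ ,\qquad
\Gamma=\frac{d+1-2\wp}{(d-1)(1+2\wp)}\ .
\end{equation}
The first measures inertia (the damping parameter of \cite{WM03} is
$\Omega=\epsilon^{-2/3}$). The second is fixed by the degree of
compressibility $\wp$. It ranges from $\Gamma=1/3$ for a potential force
($\wp=1$) to $(d+1)/(d-1)$ for an incompressible one ($\wp=0$).

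Measure time in units of $1/\gamma$, and let $\delta{\bf r}$ be the
separation of two nearby paths. Write $X-\frac12$ for the component of
$\delta\dot{\bf r}/|\delta{\bf r}|$ along $\delta{\bf r}$, and $\bY$ for
its $d-1$ transverse components. Then $\bZ=(X,\bY)$ is a diffusion process
\cite{MW04,Meh05,GHW11} with generator
\begin{equation}
\label{eq:gen}
L=\bv\cdot\nabla+\sD:\nabla\nabla\ ,\quad
\bv=(a+|\bZ|^2)\,\be-2X\bZ\ .
\end{equation}
Here $\be$ is the unit vector along the $X$-axis, $a=\frac14$, and
\begin{equation}
\label{eq:D}
\sD={\rm diag}(\alpha,\beta,\dots,\beta)\ ,\quad
\alpha=\epsilon^2\ ,\quad\beta=\Gamma\epsilon^2\ .
\end{equation}
For $d\ge2$ the largest Liapunov exponent is the stationary average
\cite{GHW11}
\begin{equation}
\label{eq:lam}
\lambda=\langle X\rangle-\tfrac12\ .
\end{equation}
We use (\ref{eq:lam}) to define $\lambda$ for all $\alpha,\beta>0$,
including values of $\Gamma$ outside the physical range. In the next two
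sections we allow any $a\ge0$.

{\sl A comparison identity}.
Let $\sD$ be any bounded diffusion matrix, possibly depending on $\bZ$. By
a {\em steady state} we mean a probability distribution with
$\langle|\bZ|\rangle<\infty$, such that $\langle Lf\rangle=0$ for every
smooth $f$ which is constant outside a bounded set.

The relation $\langle Lf\rangle=0$ then also holds for smooth functions
which grow like $\ln|\bZ|$, in the sense that $f\to\infty$,
$|\nabla f|=O(1/|\bZ|)$, and $\nabla\nabla f$ is bounded. To see this,
apply it to $\chi_K(f)$, where $\chi_K(u)$ equals $u$ for $u\le K$, is
constant for $u\ge K+1$, and has two derivatives bounded uniformly in $K$.
Since $|L\chi_K(f)|\le{\rm const}\,(1+|\bZ|)$, we may let $K\to\infty$ by
dominated convergence.

Now draw $\bZ_1$ and $\bZ_2$ independently from two steady states with the
same $a$, and with diffusion matrices $\sD_1$ and $\sD_2$. Put
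$\bW=\bZ_1+\bZ_2$. Expanding both sides using (\ref{eq:gen}) shows that
\begin{equation}
\label{eq:alg}
[\bv(\bZ_1)-\bv(\bZ_2)]\cdot\bW=(X_2-X_1)\,|\bW|^2\ .
\end{equation}
Let $G=\frac12\ln(|\bW|^2+\eta^2)$ with $\eta>0$. Using stationarity in
one variable and averaging over the other gives
\begin{equation}
\label{eq:two}
\langle\bv(\bZ_i)\cdot\nabla G+\sD_i:\nabla\nabla G\rangle=0\ ,
\qquad i=1,2\ .
\end{equation}
The order of averaging is immaterial, because the integrands are bounded
by an $\eta$-dependent multiple of $(1+|\bZ_1|)(1+|\bZ_2|)$. Subtract the
two equations, use (\ref{eq:alg}), and let $\eta\to0$:
\begin{equation}
\label{eq:id}
\langle X_2\rangle-\langle X_1\rangle
=\lim_{\eta\to0}\big\langle(\sD_2-\sD_1):\nabla\nabla G\big\rangle\ .
\end{equation}
In particular, all steady states with the same constant $\sD$ have the
same $\langle X\rangle$.

The sign of (\ref{eq:id}) can often be found without knowing either
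distribution. If $\Pi$ is the orthogonal projector onto a two-dimensional
plane, then
\begin{equation}
\label{eq:plane}
\Pi:\nabla\nabla G
=2\,\frac{|\bW-\Pi\bW|^2+\eta^2}{(|\bW|^2+\eta^2)^2}>0\ .
\end{equation}
For any such projectors $\Pi_j$ and constants $c_j>0$ we therefore have
\begin{equation}
\label{eq:rule}
\sD_2-\sD_1=\sum_jc_j\Pi_j\quad\Longrightarrow\quad
\langle X_2\rangle\ge\langle X_1\rangle\ .
\end{equation}
The planes may depend on position. Suppose that they are fixed, and that
one of the states has a bounded, continuous and everywhere positive
density. Then so does $\bW$, and the inequality is strict. Indeed, for
$d=2$ the average of (\ref{eq:plane}) tends to $2\pi$ times the density of
$\bW$ at the origin. For $d\ge3$ its lower limit is at least
$2\langle|\bW-\Pi\bW|^2/|\bW|^4\rangle>0$, by Fatou's lemma.

Two older ideas lie behind this argument. Pairs of independent Riccati
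variables are familiar from one-dimensional localisation
\cite{Hal65,LGP88}, and Herman \cite{Her83} used subharmonicity of the
logarithm to bound Liapunov exponents from below.

{\sl Existence and continuity}.
Take $\sD={\rm diag}(\alpha,\beta,\dots,\beta)$ with $\alpha\ge0$,
$\beta>0$ and $d\ge2$. As in \cite{GHW11}, we pass to a compact space. The
translations and $\bv$ generate M\"obius transformations, so they extend
smoothly to the sphere $\mathbb{R}^d\cup\{\infty\}$, on which a stationary
law must exist. By H\"ormander's theorem \cite{Hor67}, every stationary
law has a smooth density if the drift, the noise fields and their
commutators span each tangent space.

To check this, note that $[\partial_{Y_j},\bv]=2M_j$, where
$M_j=Y_j\partial_X-X\partial_{Y_j}$ is a rotation, and that
$[\partial_{Y_j},M_j]=\partial_X$. This deals with finite points. At
infinity use the coordinate $\bZ/|\bZ|^2$. There $\bv$ takes the value
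$\be$, and the fields $[M_j,\bv]$ supply the other directions. Returning
to $\mathbb{R}^d$, the density $P(\bZ)$ is smooth and $O(|\bZ|^{-2d})$, so
that it defines a steady state. If also $\alpha>0$, then $L$ is elliptic
and $P>0$ everywhere, by the strong maximum principle.

Taking $f=\frac12\ln(1+|\bZ|^2)$ gives
$\langle X\rangle=\langle q\rangle$, where
\begin{equation}
\label{eq:q}
q=X+Lf=\frac{(1+a)X}{1+|\bZ|^2}+\sD:\nabla\nabla f\ .
\end{equation}
This function is jointly continuous in the parameters and in position on
the sphere. Weak limits of stationary laws on the sphere are stationary,
and $\langle X\rangle$ does not depend on the choice of steady state.
Hence $\langle X\rangle$ is continuous for $a\ge0$ and $\alpha,\beta>0$.

We also need the limit $\beta\to0$, with $\alpha>0$. At $\beta=0$ we have
$X+{\rm i}|\bY|=\dot\psi/\psi$, where $\psi$ is a complex solution of
$\ddot\psi=[a+\zeta(t)]\psi$ and $\zeta$ is real white noise of intensity
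$2\alpha$. The function $q$ is the drift of
$\frac12\ln(|\psi|^2+|\dot\psi|^2)$. The real and imaginary parts of
$\psi$ solve the one-dimensional problem, in which every non-zero initial
condition almost surely gives the same growth rate \cite{LGP88,GHW11}. So
$\langle q\rangle$ equals this rate for every stationary law. It follows
that $\lambda$ extends continuously to $\beta=0$, where it equals the
one-dimensional exponent.

{\sl Solvable line}.
Set $a=\frac14$ and $\Gamma=\frac12$, so that $\alpha=2\beta$. For
$d=2N-1$, eq.~(\ref{eq:gen}) then coincides with the equation for the
largest exponent of a wire with $N$ channels solved in \cite{Gra26}, and
the density below is the one found there. We need it for $2\le d<3$, so we
verify it for real $d$.

Write $y=|\bY|$ and $\xi=X-s$, and define
\begin{equation}
\label{eq:Q}
Q=s^{d-1}{\rm e}^{\Phi/\beta}\ ,\quad
\Phi=\frac s4-\frac{s^3}3-s(\xi^2+y^2)\ .
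\end{equation}
With the volume element $y^{d-2}\dd y\,\dd X$ the transverse Laplacian is
$\partial_y^2+(d-2)y^{-1}\partial_y$, and $\nabla\cdot\bv=-2dX$. Using
$\Phi_X=-2s\xi$, $\Phi_y=-2sy$ and $\Phi_s=\frac14-(\xi-s)^2-y^2$, we find
$2\Phi_X^2+\Phi_y^2-\bv\cdot\nabla\Phi=-\Phi_X\Phi_s$. The Fokker-Planck
operator $L^\dagger$ therefore gives
\begin{eqnarray}
L^\dagger Q&=&\big[2dX-2(d+1)s-\Phi_X\Phi_s/\beta\big]Q\nonumber\\
&=&-\beta\,\partial_s\partial_XQ\ .
\end{eqnarray}
Since $\partial_XQ$ vanishes at $s=0$ and as $s\to\infty$, the function
$P_d\propto\int_0^\infty\dd s\,Q$ satisfies $L^\dagger P_d=0$. It is a
mixture of Gaussians with centres $s\be$ and variances $\beta/2s$, and its
first moment is finite for $d>1$. Performing the Gaussian integrals gives
$\lambda=\ell_d(\alpha)$, where
\begin{equation}
\label{eq:ell}
\ell_d(\alpha)=
\frac{\int_0^\infty\dd s\ s^{d/2}\,{\rm e}^{(s/2-2s^3/3)/\alpha}}
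{\int_0^\infty\dd s\ s^{d/2-1}\,{\rm e}^{(s/2-2s^3/3)/\alpha}}
-\frac12\ .
\end{equation}
For $d=1$ this is a classical form \cite{LGP88} of the exponent obtained
in \cite{WM03}. Laplace's method gives
$\ell_d=\frac12(d-3)\alpha+O(\alpha^2)$.

We now show that for $1\le d<3$ the function $\ell_d$ changes sign exactly
once. Put $u=2s$, $k=\frac d2-1$, $\kappa=1/4\alpha$ and $t=u-u^3/3$. Then
$\ell_d$ has the sign of
\begin{equation}
\label{eq:sign}
\int_0^\infty\dd u\,(u-1)u^k{\rm e}^{\kappa t}
=\int_{-\infty}^{2/3}\dd t\,\rho(t)\,{\rm e}^{\kappa t}\ .
\end{equation}
Clearly $\rho>0$ for $t<0$. For $t=\frac23\cos3\theta$ with
$0<\theta<\pi/6$ there are two roots
$u_\pm=\cos\theta\pm\sqrt3\sin\theta$, and $\rho=r(u_+)-r(u_-)$ with
$r(u)=u^k/(1+u)$. Writing $c=\cos\theta$,
\begin{equation}
\frac{\dd}{\dd\theta}\ln\frac{r(u_+)}{r(u_-)}
=\frac{2\sqrt3}{4c^2-3}\Big[k-\frac{4c^2-3}{4c-2}\Big]\ .
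\end{equation}
The last fraction decreases from $\frac12$ to $0$ as $\theta$ increases,
and $k<\frac12$. The logarithm thus starts from zero, decreases, and turns
at most once. Hence there is a $t_0\in[0,\frac23)$ such that $\rho>0$
below $t_0$ and $\rho<0$ above it. Multiplied by ${\rm e}^{-\kappa t_0}$,
the integral (\ref{eq:sign}) decreases strictly from $+\infty$ to
$-\infty$ as $\kappa$ runs from $0$ to $\infty$. So $\ell_d(\alpha)$ has
the sign of $\alpha-A_d$, for a unique $A_d>0$.

Expanding (\ref{eq:ell}) gives $A_d=\sqrt3/(4z^{3/2})$, where $z$ solves
\begin{equation}
\frac{S'(z)}{S(z)}=\sqrt{\frac z3}\ ,\quad
S(z)=\sum_{j=0}^\infty\frac{z^j}{j!}\,
\Gamma_{\rm E}\Big(\frac j3+\frac d6\Big)\ ,
\end{equation}
and $\Gamma_{\rm E}$ is Euler's function. The roots for $d=1$, $2$ and
$\frac52$ are $z\approx0.391$, $1.512$ and $2.70$, so that
\begin{equation}
\label{eq:A}
A_1\approx1.77\ ,\quad A_2\approx0.233\ ,\quad A_{5/2}\approx0.0974\ .
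\end{equation}
The first value reproduces $\Omega_{\rm c}\approx0.827$ of \cite{WM03}.
The second is an exact critical point in two dimensions: for $\wp=5/6$ the
paths coalesce if and only if $\epsilon<\sqrt{A_2}\approx0.483$. For
comparison, the empirical curve $1-\Gamma=\exp(-1/6\epsilon^2)$, fitted to
simulations in \cite{MW04}, gives $0.49$.

{\sl Phase transition}.
We now let $\Gamma$ be arbitrary, and introduce
\begin{equation}
\label{eq:sigma}
\sigma=\alpha-(d-1)\beta=\epsilon^2\,[1-(d-1)\Gamma]\ .
\end{equation}
For every integer $d\ge2$ and all $\alpha,\beta>0$ the following
statements hold.

(i) If $\sigma\le0$ or $\sigma\ge A_1$, then $\lambda>0$.

(ii) On $0<\sigma<A_1$ there is a continuous function $b(\sigma)>0$,
tending to zero at both ends, such that $\lambda$ has the sign of
$\beta-b(\sigma)$.

(iii) For fixed $\Gamma<1/(d-1)$, we have $\lambda<0$ for all sufficiently
small $\epsilon$.

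Together they show that the two phases are separated by the single curve
$\beta=b(\sigma)$, and that varying the damping produces a transition if
and only if
\begin{equation}
\label{eq:crit}
(d-1)\,\Gamma<1\ ,\qquad\mbox{that is,}\qquad\wp>d/4\ .
\end{equation}
This is the condition for coalescence of particles without inertia
\cite{LeJ85}. Inertia can thus destroy coalescence, but can never create
it.

To prove these statements, note that raising $\beta$ by $c$ at fixed
$\sigma$ adds $c\sum_j\Pi_j$ to $\sD$, where $\Pi_j$ projects onto the
$(X,Y_j)$ plane. By (\ref{eq:rule}), $\lambda$ is strictly increasing in
$\beta$ along each line of constant $\sigma$. We follow such a line back
to its end.

If $\sigma=0$ the line ends at $\sD=0$. The point mass at $\be/2$ is a
steady state there, so $\lambda>0$. If $\sigma<0$ it ends at a point with
$\alpha=0$ and $\beta>0$, where $\dot X=\frac14-X^2+|\bY|^2$. A trajectory
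starting in $X\ge\frac12$ stays in this half-space, and it cannot reach
infinity because $\bY$ is damped there. A weak limit of its time-averaged
laws is a steady state with $\langle X\rangle\ge\frac12$, so again
$\lambda>0$. If $\sigma>0$ the line ends at $\beta=0$, and continuity
gives
\begin{equation}
\label{eq:oned}
\lambda>\ell_1(\sigma)\ .
\end{equation}
Since $\ell_1(\sigma)\ge0$ for $\sigma\ge A_1$, this proves (i).

For $0<\sigma<A_1$ the exponent starts from the negative value
$\ell_1(\sigma)$ at $\beta=0$. Rescale $\bZ$ by $\beta^{1/3}$ and time by
$\beta^{-1/3}$. By continuity, as $\beta\to\infty$ the quantity
$\beta^{-1/3}\langle X\rangle$ tends to the mean of $X$ for the parameters
$(a,\alpha,\beta)=(0,d-1,1)$. This mean is positive, by comparison with
the noiseless point mass at the origin. So $\lambda$ is eventually
positive, and has exactly one zero $b(\sigma)$. Continuity and strict
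monotonicity of $\lambda$ make $b$ continuous. For any $\beta_0>0$,
statement (i) and continuity give $b(\sigma)<\beta_0$ near $\sigma=0$ and
near $\sigma=A_1$. This proves (ii).

For (iii), let $R=|\bZ+\be/2|$. Choose a smooth $H(R)$ which is constant
near zero, equals $\ln R$ for $R\ge\frac12$, and satisfies $RH'\le1$.
Since $\bv(\be/2)=0$, eq.~(\ref{eq:alg}) gives
$\bv\cdot\nabla H=(\frac12-X)RH'$. The relation $\langle LH\rangle=0$
becomes
\begin{equation}
\label{eq:upper}
\lambda=\epsilon^2\langle U\rangle
+\big\langle(X-\tfrac12)(1-RH')\big\rangle
\le\epsilon^2\langle U\rangle\ ,
\end{equation}
where $U=(\partial_X^2+\Gamma\nabla_\bY^2)H$. The inequality holds because
$X<0$ wherever $R<\frac12$. The function $U$ is continuous on the sphere,
and $U(\be/2)=(d-1)\Gamma-1<0$.

Suppose that $\lambda\ge0$ along a sequence $\epsilon\to0$. A subsequence
of the stationary laws converges to a law invariant under the flow of
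$\bv$. Every orbit of this flow tends to $\be/2$, apart from the fixed
point $-\be/2$. The limit therefore has some weight $p$ at $-\be/2$, and
weight $1-p$ at $\be/2$. By (\ref{eq:q}), $\lambda\to-p$, so that $p=0$.
But then $\langle U\rangle\to U(\be/2)<0$, which contradicts
(\ref{eq:upper}). This proves (iii).

{\sl Location of the transition}.
Because $\wp\le1$, condition (\ref{eq:crit}) leaves only $d=2$ and $d=3$.
In two dimensions each line of constant $\sigma>0$ crosses the solvable
line at $\alpha=2\sigma$, and $\Gamma$ increases along it. Hence
\begin{equation}
\label{eq:b2}
{\rm sign}\,[\lambda-\ell_2(2\sigma)]={\rm sign}\,(\Gamma-\tfrac12)\ ,
\qquad\Gamma<1\ .
\end{equation}

In three dimensions the relevant range is $\frac13\le\Gamma<\frac12$,
where $0<\sigma\le\beta$. For a lower bound we place the two-dimensional
state $P_2$ in the invariant plane $Y_2=0$, with
$\sD_1={\rm diag}(2\sigma,\sigma,0)$. The difference
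\begin{equation}
\sD-\sD_1=(\beta-\sigma)\,{\rm diag}(1,1,0)+\beta\,{\rm diag}(1,0,1)
\end{equation}
has the form required in (\ref{eq:rule}).

For an upper bound we use a non-integer dimension. Let
$\sD_2=\sD+\sigma\Pi$, where $\Pi$ projects onto the plane containing
$\be$ and $\bZ$. On functions of $X$ and $y$,
\begin{equation}
\sD_2:\nabla\nabla=(\alpha-\beta)
\Big[2\partial_X^2+\partial_y^2+\frac{d'-2}{y}\,\partial_y\Big]\ ,
\end{equation}
where $d'=2+\Gamma/(1-\Gamma)<3$. This is the solvable operator in
dimension $d'$. The generator commutes with rotations about $\be$, so only
axially symmetric test functions need be considered, and for these the
boundary terms at $y=0$ vanish. Thus $y^{d'-3}P_{d'}$, once normalised, is
the density of a steady state for $\sD_2$ in $\mathbb{R}^3$. Applying
(\ref{eq:rule}) twice, we obtain for every $\epsilon$
\begin{equation}
\label{eq:b3}
\ell_2\big(2(1-2\Gamma)\epsilon^2\big)<\lambda
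\le\ell_{d'}\big(2(1-\Gamma)\epsilon^2\big)\ .
\end{equation}
Both bounds equal $-\sigma+O(\epsilon^4)$, so they agree to leading order
at small inertia.

For a potential force, $\Gamma=\frac13$ and $d'=\frac52$. By
(\ref{eq:oned}), (\ref{eq:b2}) and (\ref{eq:b3}), any zero
$\epsilon_{\rm c}$ of $\lambda$ satisfies
\begin{eqnarray}
\label{eq:pot2}
\tfrac34A_2<\epsilon_{\rm c}^2<\tfrac32A_1&&\quad(d=2)\ ,\\
\label{eq:pot3}
\tfrac34A_{5/2}\le\epsilon_{\rm c}^2<\tfrac32A_2&&\quad(d=3)\ ,
\end{eqnarray}
with $\lambda<0$ below each interval and $\lambda>0$ above it. The
endpoints are $\epsilon\approx0.42$ and $1.63$ in two dimensions, and
$\epsilon\approx0.27$ and $0.59$ in three.

In three dimensions, raising $\Gamma$ at fixed $\epsilon$ adds a multiple
of ${\rm diag}(0,1,1)$ to $\sD$, and so raises $\lambda$. Consequently no
isotropic force, whatever its compressibility, causes coalescence when
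$\epsilon^2\ge\frac32A_2$.

{\sl Weak-inertia regime}.
For $d=2$ and $\Gamma=1$, every term of the perturbation series for
$\lambda$ vanishes. Mehlig and Wilkinson \cite{MW04} attributed the
remainder to a term proportional to $\exp(-1/6\epsilon^2)$, whose
prefactor they fitted numerically. Taking one state in (\ref{eq:id}) to be
the point mass at $\be/2$ gives the exact relation
\begin{equation}
\label{eq:source}
\lambda=2\pi\epsilon^2P(-\be/2)\ .
\end{equation}
The exponent is set by the density at the unstable fixed point. We
evaluate this density by matched asymptotics. The rest of this section is
formal: we have not bounded the errors, and the other results do not
depend on it.

Put $x=X+\frac12$ and $h=x(1-x)$, so that $\bv=(h+Y^2,h'Y)$. The term
$Y^2$ opposes escape from $x=1$ to $x=0$, so the optimal path lies on
$Y=0$. Keeping $\Gamma$ general, for $Y=O(\epsilon)$ we write
\begin{equation}
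\label{eq:wkb}
P\simeq\frac{B(x)}{2\pi\sqrt{\alpha\beta}}
\exp\Big[\frac{3x^2-2x^3-1}{6\alpha}-\frac{w(x)Y^2}{2\beta}\Big]\ .
\end{equation}
The Gaussian peak at $x=1$ requires $B(1)=w(1)=1$. At leading order
$L^\dagger P=0$ gives $hB'=(w+h')B$ and $hw'=2w^2+2h'w-2\Gamma h$. These
are solved by $w=-hg'/2g$ and $B=h/\sqrt g$, where
$hg''-h'g'=4\Gamma g$ and $g\sim(1-x)^2$ as $x\to1$. With
$\nu^2=\frac94-4\Gamma$ we find
\begin{eqnarray}
g(x)&=&(1-x)^2\,{}_2F_1(\tfrac12+\nu,\tfrac12-\nu;3;1-x)\ ,\nonumber\\
g(0)&=&\frac{\cos\pi\nu}{4\pi\Gamma\,(2\Gamma-1)}\ .
\end{eqnarray}

For $x=O(\epsilon)$ we have $w=O(\epsilon)$, and transverse diffusion is
negligible. On $Y=0$ the density then obeys $\alpha P''-xP'-2P=0$. The
solution which does not grow for negative $x$ is
\begin{equation}
P=\frac{P(-\be/2)}{\alpha}\int_0^\infty\dd s\ s\,
{\rm e}^{(sx-s^2/2)/\alpha}\ .
\end{equation}
For $x\gg\epsilon$ it approaches
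$P(-\be/2)\sqrt{2\pi/\alpha}\,x\,{\rm e}^{x^2/2\alpha}$. Matching to
(\ref{eq:wkb}) gives
$P(-\be/2)\simeq[8\pi^3\beta g(0)]^{-1/2}{\rm e}^{-1/6\alpha}$. At
$\Gamma=\frac12$, where $g(0)=1$, this agrees with the exact density
$P_2$. At $\Gamma=1$, eq.~(\ref{eq:source}) gives
\begin{equation}
\label{eq:pref}
\lambda\simeq C\epsilon\,{\rm e}^{-1/6\epsilon^2}\ ,\quad
C=\sqrt{\frac{2}{\cosh(\pi\sqrt7/2)}}\approx0.250\ .
\end{equation}
The prefactor is proportional to $\epsilon$, whereas a constant was fitted
in \cite{MW04}. Balancing (\ref{eq:pref}) against the leading perturbative
term $-\sigma$ gives the end of the two-dimensional phase line,
$1-\Gamma\simeq C\epsilon^{-1}\exp(-1/6\epsilon^2)$.

{\sl Applications.}
Heavy particles with Stokes drag obey (\ref{eq:motion}), with ${\bf f}$
proportional to the fluid velocity. In an incompressible flow their
inertia causes fractal clustering \cite{Dun05}. Statement (i) proves that,
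for short correlation times, this never develops into path coalescence, in
any dimension and for any particle mass. For motion on a surface the flow
may be compressible, and (\ref{eq:crit}) shows that coalescence then
requires $\wp>\frac12$.

A random sound field is a potential flow, and has been proposed as a means
of coagulating aerosols \cite{MW04}. Within the model, eq.~(\ref{eq:pot3})
gives a rule for choosing its intensity. In three dimensions the critical
value of $\Omega=\gamma m^{2/3}/{\cal D}^{1/3}$ lies between approximately
$1.42$ and $2.39$. The one-dimensional value $0.827$ therefore
underestimates the damping required by a factor of at least $1.7$.

Some questions remain open. We have no closed form for $\lambda$ at
general $\Gamma$. We have shown that each line of constant $\sigma$ meets
the phase boundary at most once, but have not proved this for lines of
constant $\Gamma$ other than the solvable one. Finally, the identity
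(\ref{eq:id}) relies on the white-noise limit, and we do not know whether
(\ref{eq:crit}) has an equally simple counterpart at finite correlation
time.

\end{document}
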